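\documentclass[12pt,reqno]{amsart}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{colonequals}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\allowdisplaybreaks[2]

\title{A Short Proof of the Propeller Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The squared lengths of the Gaussian moments of a partition of Euclidean space sum to at most $9/(8\pi)$. This was conjectured by Khot and Naor and proven by OpenAI, whose argument was simplified by Heilman. We give a shorter, self-contained proof, including the case of equality. One argument rules out maximizers with four or more sets, so the three-dimensional case needs no separate theory. The proof uses calculus and the log-concavity of Gaussian measure, and it needs no computer assistance.
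\end{abstract}
\maketitle

\section{Statement and outline of the proof}

Write $\gamma_n$ for the standard Gaussian measure on $\R^n$, $\varphi$ for its density, and $\E$ for integration against it. The Euclidean norm is $\|\cdot\|$, and $t_+\colonequals\max(t,0)$. To a partition $\A=(A_1,\ldots,A_N)$ of $\R^n$ into measurable, possibly empty sets, associate
\[
z_i\colonequals\int_{A_i}x\,d\gamma_n(x),\qquad p_i\colonequals\gamma_n(A_i),\qquad F(\A)\colonequals\sum_{i=1}^N\|z_i\|^2.
\]
A \emph{propeller} is a rotated copy of $(B_1\times\R^{n-2},B_2\times\R^{n-2},B_3\times\R^{n-2})$, where $B_1,B_2,B_3$ partition $\R^2$ into sectors of angle $2\pi/3$ with vertex at the origin.

\begin{theorem}[Propeller Conjecture \cite{KN,KN2}]\label{main}
For all $n,N\geq1$ and every partition $\A$ as above, $F(\A)\leq\frac{9}{8\pi}$. Propellers attain this bound.
\end{theorem}

\begin{remark}\label{unique}
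Up to null sets and empty sets, propellers are the only partitions that attain it.
\end{remark}

Khot and Naor arrived at this problem through kernel clustering, and they settled the case $N\leq3$ \cite{KN}. Theorem \ref{main} has equivalent forms as a bound on the expected maximum of a Gaussian vector and as a sharp Grothendieck inequality \cite{KN,KN2}.

Heilman, Jagannath and Naor proved the case $n=3$ by a computer search \cite{HJN}. OpenAI \cite{OAI} deduced the general case from theirs by ruling out five or more sets. Heilman \cite{H} streamlined that deduction, proved Remark \ref{unique}, and replaced the computer search by a classification of the critical partitions of $\R^3$, built on identities from \cite{HJN}. To treat five or more sets, both \cite{OAI} and \cite{H} use Ehrhard's inequality, estimates for covariance determinants, and three numerical certificates for transcendental functions. The proof below uses none of these, and it uses neither \cite{HJN} nor the classification. Its only outside input is log-concavity \cite{P}: for convex sets $K,K'\subseteq\R^n$ and $0<\lambda<1$,
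\begin{equation}\label{logc}
\gamma_n(\lambda K+(1-\lambda)K')\geq\gamma_n(K)^{\lambda}\gamma_n(K')^{1-\lambda}.
\end{equation}

\subsection{Sketch of the Proof}

A maximizer can be taken to consist of $k$ simplicial cones in $\R^{k-1}$. Suppose $k\geq4$, and let $y_i\colonequals\sqrt{2\pi}\,\|z_i\|$, so that $\sum_iy_i^2\geq9/4$. Since $\sum_ip_i=1$, we would have a contradiction if
\begin{equation}\label{goal}
p_i>ay_i^2+b\quad\text{for all }i,\qquad\text{where }a>0\text{ and }\tfrac94a+kb=1.
\end{equation}
\begin{itemize}
\item[(i)] When $y_i$ is large, \eqref{goal} follows by comparing $A_i$ with a circular cone. The comparison leaves a surplus whenever part of $\partial A_i$ lies near the hyperplane $z_i^\perp$ (Lemma \ref{caplem}).
\item[(ii)] When $y_j$ is small, \eqref{goal} may fail for $A_j$. But then the interface of $A_j$ with a large set $A_i$ lies near $z_i^\perp$. This interface cannot be negligible, because all interfaces of a maximizer have the same weight (Lemma \ref{walllem}). The resulting surplus of three large sets covers the deficit of $A_j$ (Lemma \ref{threelem}).
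\end{itemize}

\subsection{Attribution}

Lemma \ref{maxlem} and the reduction that follows it are due to Khot and Naor \cite[Section 3]{KN}, and our presentation is close to \cite[Section 2]{OAI}. The plan of contradicting $\sum_ip_i=1$ comes from \cite{OAI}, as does the comparison with circular cones, which is used there for $k=5$. The first half of Lemma \ref{pertlem} is the deletion argument of \cite{OAI} (see also \cite[Lemma 5.2]{H}), with \eqref{logc} in place of Ehrhard's inequality. Its second half is a second variation. Such arguments are familiar for Gaussian partitions \cite{H19}, and \cite{H} mentions an earlier, longer proof that used one. For $k=4$, formula \eqref{divthm} below is Minchin's formula, which is central to \cite{HJN}. What is new here is the surplus term in Lemma \ref{caplem} and its use in (ii).

\subsection{Statement on AI Use}

This manuscript was written by Claude, an AI system.

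\section{The First Variation}\label{secfirst}

Fix $n\geq1$ and $N\geq2$. A \emph{maximizer} is a partition that maximizes $F$ among partitions of $\R^n$ into at most $N$ sets. We always discard its null sets, and we write $X_i(x)\colonequals\langle z_i,x\rangle$.

\begin{lemma}\label{maxlem}
A maximizer exists. For any maximizer $\A=(A_1,\ldots,A_k)$, the vectors $z_i$ are nonzero, $\sum_iz_i=0$, and $\langle z_i,z_j\rangle\leq0$ for $i\neq j$. Up to null sets,
\begin{equation}\label{cones}
A_i=\{x\in\R^n\colon X_i(x)=\max_jX_j(x)\}.
\end{equation}
Finally, $\E\max_iX_i=F(\A)$, and
\begin{equation}\label{dual}
2\,\E\max_i\langle v_i,x\rangle\leq F(\A)+\sum_{i=1}^k\|v_i\|^2,\qquad\forall\,v_1,\ldots,v_k\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
For a list $v$ of at most $N$ vectors, let $\Psi(v)\colonequals2\,\E\max_i\langle v_i,x\rangle-\sum_i\|v_i\|^2$. Partition $\R^n$ according to the first index that maximizes $\langle v_i,x\rangle$. If this partition $\A'$ has moments $z_i'$, then
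\[
\Psi(v)=\sum_i\big(2\langle v_i,z_i'\rangle-\|v_i\|^2\big)\leq F(\A').
\]
Conversely, every partition satisfies
\[
F(\A)=2\sum_i\int_{A_i}X_i\,d\gamma_n-\sum_i\|z_i\|^2\leq\Psi(z),
\]
with equality only if $X_i=\max_jX_j$ almost everywhere on $A_i$ for each $i$. The function $\Psi$ is continuous and tends to $-\infty$ at infinity, so it attains its supremum. Hence $F$ attains the same supremum. For a maximizer, this gives \eqref{dual} and equality in the last display.

We have $\sum_iz_i=\E x=0$ and $F(\A)>0$, so $\max_jX_j>0$ almost everywhere. Thus $\|z_i\|^2=\int_{A_i}\max_jX_j\,d\gamma_n>0$. Merging $A_i$ with $A_j$ changes $F$ by $2\langle z_i,z_j\rangle$, so $\langle z_i,z_j\rangle\leq0$. In particular the $z_i$ are distinct, ties among the $X_i$ are null, and \eqref{cones} follows.
\end{proof}

Call a maximizer \emph{reduced} if $\langle z_i,z_j\rangle<0$ for all $i\neq j$. Any maximizer becomes reduced if we repeatedly merge two sets with orthogonal moments. For a reduced maximizer, the identity
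\[
\Big\|\sum_it_iz_i\Big\|^2=-\sum_{i<j}\langle z_i,z_j\rangle(t_i-t_j)^2
\]
shows that the only linear relations among the $z_i$ are multiples of $\sum_iz_i=0$. So their span has dimension $k-1$, and $\{z_i-z_j\}_{j\neq i}$ is a basis of it for each $i$. The sets \eqref{cones} are products with the orthogonal complement of this span. We may therefore regard a reduced maximizer as a family of $k$ closed simplicial cones in $\R^{k-1}$, for which the conclusions of Lemma \ref{maxlem} still hold.

The facets of $A_i$ are then the interfaces $\Sigma_{ij}\colonequals A_i\cap A_j$, $j\neq i$. With $dS$ denoting surface measure, define
\[
\E_{ij}f=\E_{ji}f\colonequals\frac{k}{\|z_i-z_j\|}\int_{\Sigma_{ij}}f\varphi\,dS.
\]

\begin{lemma}[Equal Weights]\label{walllem}
For a reduced maximizer, $\E_{ij}1=1$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Since $x\varphi=-\nabla\varphi$, the divergence theorem gives
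\begin{equation}\label{divthm}
z_i=\sum_{j\neq i}\frac{z_i-z_j}{\|z_i-z_j\|}\int_{\Sigma_{ij}}\varphi\,dS=\frac1k\sum_{j\neq i}(\E_{ij}1)(z_i-z_j).
\end{equation}
On the other hand, $\sum_jz_j=0$ gives $z_i=\frac1k\sum_{j\neq i}(z_i-z_j)$. Now compare coefficients in the basis $\{z_i-z_j\}_{j\neq i}$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main} and Remark \ref{unique}]
The case $N=1$ is trivial, so it is enough to bound $F$ at a reduced maximizer. Lemma \ref{threelem} below shows that $k\leq3$. If $k=2$, the sets are two half-lines and $F=1/\pi<9/(8\pi)$. If $k=3$, they are planar sectors. A sector of angle $\theta$ has a moment of length $\sin(\theta/2)/\sqrt{2\pi}$, by polar coordinates. So if the sectors have angles $\theta_1,\theta_2,\theta_3$ and their boundary rays have unit directions $e_1,e_2,e_3$, then
\[
2\pi F=\frac32-\frac12\sum_{i=1}^3\cos\theta_i=\frac94-\frac14\|e_1+e_2+e_3\|^2\leq\frac94.
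\]
Equality holds exactly when all three angles are $2\pi/3$. This proves the theorem.

Now let $F(\A)=9/(8\pi)$. Then $\A$ is a maximizer, and merging sets with orthogonal moments turns it into a propeller. Suppose that at least one merge takes place. Just before the last one we have a maximizer with four sets, two of which we may take to be $A_1=B_1\times\R^{n-2}$ and $A_2=B_2\times\R^{n-2}$. Each $X_1-X_j$ is nonnegative on $A_1$ by \eqref{cones}, so all four moments lie in $\R^2\times\{0\}$. If four nonzero vectors in a plane have pairwise nonpositive inner products, then consecutive ones are orthogonal. But $z_1$ and $z_2$ make an angle of $2\pi/3$. Hence no merge takes place, and $\A$ is a propeller.
\end{proof}

From now on, $\A=(A_1,\ldots,A_k)$ is a reduced maximizer, regarded in $\R^{k-1}$. Recall that $y_i=\sqrt{2\pi}\,\|z_i\|$.

\section{Constraints from Rescaling One Moment}

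\begin{lemma}\label{pertlem}
For every $i$,
\begin{equation}\label{linear}
p_i\geq\frac{y_i}{2\sqrt\pi}\geq0.28\,y_i
\end{equation}
and
\begin{equation}\label{second}
\sum_{j\neq i}\E_{ij}X_i^2\leq(k-1)\|z_i\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha\colonequals k/(k-1)$ and $M\colonequals\max_{j\neq i}X_j$. Replace $z_i$ by $(1+t)z_i$, and then subtract $tz_i/k$ from all $k$ vectors. The subtraction does not change the expected maximum, and the squared norms of the new vectors sum to $F(\A)+(2t+t^2/\alpha)\|z_i\|^2$. So \eqref{dual} gives
\begin{equation}\label{wbound}
w(t)\colonequals\E\max\big((1+t)X_i,M\big)\leq w(0)+\Big(t+\frac{t^2}{2\alpha}\Big)\|z_i\|^2,\qquad\forall\,t\in\R.
\end{equation}
Let $h$ be the vector with $\langle h,z_i-z_j\rangle=1$ for all $j\neq i$. Summing over $j$ gives $\langle h,z_i\rangle=1/\alpha$.

First take $t=-\alpha$. Since $w(-\alpha)\geq\E M$, we get $\E(X_i-M)_+=w(0)-\E M\geq\alpha\|z_i\|^2/2$. The function
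\[
\psi(s)\colonequals\gamma_{k-1}(X_i-M\geq s)=\gamma_{k-1}(A_i+sh)=\int_{A_i}\varphi(x+sh)\,dx
\]
is log-concave by \eqref{logc}, with $\psi(0)=p_i$ and $\psi'(0)=-\langle h,z_i\rangle=-1/\alpha$. Therefore
\[
\frac\alpha2\|z_i\|^2\leq\int_0^\infty\psi(s)\,ds\leq\int_0^\infty p_ie^{-s/(\alpha p_i)}\,ds=\alpha p_i^2,
\]
which is \eqref{linear}.

Next let $t$ be near $0$. Then $w'(t)$ is the integral of $X_i\varphi$ over the cone
\[
\{(1+t)X_i\geq M\}=\{x\colon x+tX_i(x)h\in A_i\}.
\]
At $t=0$ this cone is $A_i$, and it moves with velocity $-X_ih$. So the facet $\Sigma_{ij}$ has outward normal speed $X_i/\|z_i-z_j\|$. Hence $w'(0)=\|z_i\|^2$ and $w''(0)=\frac1k\sum_{j\neq i}\E_{ij}X_i^2$. By \eqref{wbound}, $w''(0)\leq\|z_i\|^2/\alpha$, which is \eqref{second}.
\end{proof}

\section{Measure and Interface Constraints}

Let $k\geq4$. With $I_\ell\colonequals\int_0^\pi\sin^\ell\theta\,d\theta$, define
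\[
m\colonequals k-2,\qquad c\colonequals\frac1{I_{m-1}},\qquad\kappa=\kappa_k\colonequals\frac{m}{2c^2},\qquad u_{ij}\colonequals c\sqrt{2\pi}\;\E_{ij}\frac{X_i}{\|x\|}.
\]
The number $u_{ij}$ measures how far $\Sigma_{ij}$ lies from $z_i^\perp$. Since $X_i=X_j$ on $\Sigma_{ij}$, we have $u_{ij}=u_{ji}$.

\begin{lemma}\label{caplem}
For every $i$,
\begin{gather}
\sum_{j\neq i}u_{ij}^2\leq\frac{k-1}{2\kappa}\,y_i^2,\label{levels}\\
y_i\leq1-\kappa\big(\tfrac12-p_i\big)^2,\label{cap}\\
p_i>L(y_i)+\frac8{3k}\sum_{j\neq i}\Big(\frac3{16}-u_{ij}\Big)_+^2,\qquad\text{where}\quad L(y)\colonequals\frac12-\frac3{32y}-\frac{8y(1-y)}{3\kappa}.\label{surplus}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{walllem}, $\E_{ij}$ is the expectation for an $m$-dimensional standard Gaussian vector conditioned to lie in a cone. Under it, $\|x\|$ is independent of $x/\|x\|$ and $\E_{ij}\|x\|^2=m$. So $u_{ij}^2\leq(2\pi c^2/m)\,\E_{ij}X_i^2$, and \eqref{levels} follows from \eqref{second}.

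Let $P$ be the orthogonal projection onto $z_i^\perp$. Describe a point $x$ by its norm, its angle $\theta$ with $z_i$, and the direction $\omega\colonequals Px/\|Px\|$. These are independent under $\gamma_{k-1}$, and $\theta$ has density $c\sin^{m-1}\theta$. The convex cone $A_i$ contains $z_i$ in its interior, since $\langle z_i-z_j,z_i\rangle>0$. It lies in $\{X_i\geq0\}$, since $\sum_jX_j=0$. Hence $A_i=\{\theta\leq\rho(\omega)\}$ for a continuous function $\rho$ with values in $(0,\pi/2]$. This function is not constant, because $A_i$ is a simplicial cone of dimension at least $3$. Put
\[
q\colonequals c\int_\rho^{\pi/2}\sin^{m-1}\theta\,d\theta\leq c\cos\rho.
\]
Integrating $1$ and $\|x\|\cos\theta$ over $A_i$ gives
\[
p_i=\tfrac12-\E q,\qquad y_i=\E\sin^m\rho.
\]
(The constant in the second formula can be read off from a half space, whose moment has length $1/\sqrt{2\pi}$.) As a function of $\rho$, the quantity $\sin^m\rho+\kappa q^2$ has derivative $m\sin^{m-1}\rho\,(\cos\rho-q/c)\geq0$, and it equals $1$ at $\rho=\pi/2$. So
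\begin{equation}\label{qsq}
\kappa\,\E q^2\leq1-y_i,
\end{equation}
and \eqref{cap} follows because $(\E q)^2\leq\E q^2$.

To prove \eqref{surplus}, let $f\colonequals(\frac3{16}-y_iq)^2$, a function of $\omega$ that is not identically zero. Expanding the square and using \eqref{qsq},
\begin{equation}\label{square}
p_i=\frac12-\frac3{32y_i}-\frac{8y_i}3\,\E q^2+\frac8{3y_i}\,\E f\geq L(y_i)+\frac8{3y_i}\,\E f.
\end{equation}
Every line parallel to $z_i$ meets $\partial A_i$ exactly once, so $P$ maps $\partial A_i$ bijectively onto $z_i^\perp$. Its Jacobian on $\Sigma_{ij}$ is
\[
\frac{\langle z_i-z_j,z_i\rangle}{\|z_i-z_j\|\,\|z_i\|}>\frac{\|z_i\|}{\|z_i-z_j\|}.
\]
Also, the standard Gaussian density of $z_i^\perp$ at $Px$ is at least $\sqrt{2\pi}\,\varphi(x)$. Changing variables,
\[
\E f=\int_{z_i^\perp}f\,d\gamma_m>\sum_{j\neq i}\frac{\sqrt{2\pi}\,\|z_i\|}{\|z_i-z_j\|}\int_{\Sigma_{ij}}f\varphi\,dS=\frac{y_i}k\sum_{j\neq i}\E_{ij}f.
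\]
On $\Sigma_{ij}$ we have $\theta=\rho$, so $y_iq\leq cy_i\cos\theta=c\sqrt{2\pi}\,X_i/\|x\|$. Since $\E_{ij}1=1$, Jensen's inequality gives $\E_{ij}f\geq(\frac3{16}-u_{ij})_+^2$. Inserting this into \eqref{square} proves \eqref{surplus}.
\end{proof}

We will need three facts about $\kappa_k$:
\begin{equation}\label{kappa}
\kappa_4=4,\qquad\kappa_k\geq\pi\quad\forall\,k\geq4,\qquad\frac1{\kappa_k}+\frac1{3k}\leq\frac{27}{80}\quad\forall\,k\geq5.
\end{equation}
The first is immediate, and the second follows from $I_{m-1}^2\geq I_{m-1}I_m=2\pi/m$. The third holds for $\kappa_5=3\pi^2/8$ and $\kappa_6=32/9$. It passes from $k$ to $k+2$, because $I_{m+1}=\frac m{m+1}I_{m-1}$ gives
\[
\frac1{\kappa_{k+2}}-\frac1{\kappa_k}=\frac1{k(k-2)\kappa_k}\leq\frac2{3k(k+2)}=\frac1{3k}-\frac1{3(k+2)}.
\]
Here we used $\kappa_5>7/2$, and $\kappa_k>3$ for $k\geq6$.

\section{The Number of Sets is at Most 3}

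\begin{lemma}\label{threelem}
A reduced maximizer has at most three sets.
\end{lemma}

\begin{proof}
Suppose $k\geq4$. Then $n\geq3$ and $N\geq4$, so a propeller is a competitor and $\sum_iy_i^2\geq9/4$. By \eqref{cap}, we may order the sets so that $1\geq y_1\geq\cdots\geq y_k>0$. Let
\[
(a,b,y_*)\colonequals\Big(\frac13,\frac1{16},\frac12\Big)\ \text{ if }k=4,\qquad
(a,b,y_*)\colonequals\Big(\frac{28}{81},\frac2{9k},0.48\Big)\ \text{ if }k\geq5.
\]
In both cases $\frac94a+kb=1$. Call $A_i$ \emph{large} if $y_i\geq y_*$, and \emph{small} otherwise.

\smallskip
\textbf{Step 1. The sets $A_1,A_2,A_3$ are large.} Every small set satisfies $p_j\geq\frac7{12}y_j^2$. If $y_j\leq0.48$, this follows from \eqref{linear}. Otherwise $k=4$, and then \eqref{cap} reads $y_j\leq4p_j(1-p_j)\leq3p_j+\frac1{16}$. Thus
\begin{equation}\label{tangent}
p_j\geq\frac{y_j}3-\frac1{48}\qquad\text{for all }j,\text{ when }k=4.
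\end{equation}
The right side exceeds $\frac7{12}y_j^2$ by $(1-2y_j)(14y_j-1)/48$, which is nonnegative on $[0.48,0.5]$.

Next, every set satisfies $p_i>\frac7{12}y_i^2-\frac5{32}$. Indeed, $y_i\leq1-\pi s^2$ for $s\colonequals\frac12-p_i\in[0,\frac12]$, by \eqref{cap} and \eqref{kappa}. So it is enough to show
\[
g(s)\colonequals s-\frac{7\pi}{12}s^2(2-\pi s^2)<\frac7{96},\qquad\forall\,0\leq s\leq\tfrac12.
\]
For $0<s\leq\frac15$ we have $g(s)<s-\frac{24}7s^2\leq\frac7{96}$. Since $g'$ is convex and $g'(\frac15)<0$, the maximum of $g$ on $[\frac15,\frac12]$ occurs at an endpoint, and $g(\frac12)<0$.

If $A_3$ were small, then so would be $A_4,\ldots,A_k$, and these two bounds would give $1=\sum_ip_i>\frac7{12}\cdot\frac94-2\cdot\frac5{32}=1$.

\smallskip
\textbf{Step 2. Large sets.} We show that
\begin{equation}\label{large}
L(y)\geq ay^2+b,\qquad\forall\,y_*\leq y\leq1.
\end{equation}
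If $k=4$, then
\[
L(y)-ay^2-b=\frac{(2y-1)(4y-3)^2}{96y}\geq0.
\]
If $k\geq5$, then \eqref{kappa} says that $\frac8{3\kappa}\leq\frac{13}{18}+\frac89(\frac15-\frac1k)$. Using $0\leq y(1-y)\leq\frac14$ and writing $y=3r/2$, we get
\[
L(y)-ay^2-b\geq\frac12-\frac3{32y}-\frac{13}{18}y(1-y)-\frac{28}{81}y^2-\frac2{45}=\frac{610r^3-780r^2+328r-45}{720r}.
\]
The numerator equals $610(r-0.32)(r-0.48)^2+0.8r^2+0.064r-0.02592$, which is positive because $r\geq0.32$.

\smallskip
\textbf{Step 3. Small sets.} Let $A_j$ be small, and write $y\colonequals y_j$. We show that
\begin{equation}\label{small}
p_j+S_j\geq ay^2+b,\qquad\text{where}\quad S_j\colonequals\frac8{3k}\sum_{i=1}^3\Big(\frac3{16}-u_{ij}\Big)_+^2.
\end{equation}
By \eqref{levels} for the set $A_j$, the average of $u_{1j},u_{2j},u_{3j}$ is at most $y\sqrt{(k-1)/(6\kappa)}$. So by convexity,
\begin{equation}\label{Sbound}
S_j\geq\frac8k\bigg(\frac3{16}-y\sqrt{\frac{k-1}{6\kappa}}\bigg)_+^2.
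\end{equation}

If $k=4$, then $y<\frac12$ and $S_j\geq2(\frac3{16}-\frac y{\sqrt8})^2$. It is therefore enough to show that
\[
p_j\geq Q(y)\colonequals\frac{y^2}{12}+\frac{3\sqrt2}{16}\,y-\frac1{128}.
\]
The function $Q$ is convex, with $Q(0)<0$, $Q(\frac25)<0.112$ and $Q(\frac12)<0.1457<\frac7{48}$. Hence $Q(y)\leq0.28y$ on $[0,\frac25]$, and $Q(y)\leq\frac y3-\frac1{48}$ on $[\frac25,\frac12]$. Now apply \eqref{linear} and \eqref{tangent}.

If $k\geq5$, let $t\colonequals ky$. Since $\frac{k-1}{6\kappa}\leq\frac{4k^2}{150\pi}\leq(\frac{3k}{32})^2$, \eqref{Sbound} gives $kS_j\geq\frac9{32}(1-\frac t2)_+^2$. Using \eqref{linear}, $a<0.35$ and $\frac9{32}>0.28$, we obtain
\[
k(p_j-ay^2+S_j)\geq
\begin{cases}
0.28t-0.07t^2+0.28(1-\frac t2)^2=0.28,&t\leq2,\\[2pt]
t(0.28-0.35\cdot0.48)\geq0.224,&t\geq2.
\end{cases}
\]
Both values exceed $kb=\frac29$, which proves \eqref{small}.

\smallskip
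\textbf{Step 4. Summation.} Add \eqref{surplus} over the large sets and apply \eqref{large}. Keeping only the surplus terms with $i\leq3$ and $A_j$ small, we get
\[
\sum_{A_i\text{ large}}p_i>\sum_{A_i\text{ large}}(ay_i^2+b)+\sum_{A_j\text{ small}}S_j.
\]
Together with \eqref{small}, this gives
\[
1=\sum_{i=1}^kp_i>a\sum_{i=1}^ky_i^2+kb\geq\frac94a+kb=1.
\]
This contradiction shows that $k\leq3$.
\end{proof}

\end{document}
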